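\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\Halmos}{\mbox{}\hfill\rule{2mm}{2mm}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Kleitman's concentration bound\\ for separated sets of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a sum of independent random vectors, uniformly distributed
on separated finite subsets of a Hilbert space, is no more concentrated
on small balls than the corresponding sum for arithmetic progressions.
The dimension, the number of summands and the sizes of the sets are
arbitrary. This extends the two-point theorems of Kleitman (1970) and
Kanter (1976) and answers, for Euclidean balls, a question of Jones (1978).
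Sharp concentration bounds for summands with arbitrary distributions follow.
The proof determines the maximal number of strict pure equilibria of a
polymatrix game, and thereby extends Spink's (2016) solution of
Holzman's conjecture to all finite alphabets.
\end{abstract}

\section{Introduction}

The sharp dimension-free concentration bounds of Kleitman (1970) and
Kanter (1976) concern summands taking two values, or mixtures of such
summands. The aim of this paper is to remove the restriction to two values.

Throughout, $E$ is a separable real normed space, $t\in\,]0,\infty[$,
$m,n\in\N=\set{1,2,\ldots}$, and $B\subseteq E$ is a union of $m$ open balls
of radius $t$. Let us call a subset of $E$ \emph{separated} if any two of
its points have distance at least $2t$. For $k_1,\ldots,k_n\in\N$, let
$W_m(k_1,\ldots,k_n)$ be the sum of the $m$ largest coefficients of the
polynomial $\prod_{j=1}^n(1+z+\cdots+z^{k_j-1})$.

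\subsection{Theorem}\label{Hilbert}
{\sl Let $E$ be a Hilbert space and let $A_1,\ldots,A_n\subseteq E$ be
separated sets with $k_1,\ldots,k_n$ elements. Then
\begin{equation}\label{count}
 \#\set{a\in A_1\times\cdots\times A_n : a_1+\cdots+a_n\in B}
 \ \le\ W_m(k_1,\ldots,k_n).
\end{equation}}

The next result allows other norms and random sizes. We call a nonempty
finite set $A\subseteq E$ a \emph{Hilbertian block} if some linear map $L$ of
norm at most $1$ from $E$ into a real Hilbert space satisfies
$\|La-Lb\|\ge 2t$ for all distinct $a,b\in A$. In a Hilbert space, these are
just the nonempty finite separated sets. By the Hahn--Banach theorem, a
separated two-point set is a Hilbertian block in every $E$, and so is a
finite separated subset of a line, or of a complex line if $E$ is a complex
normed space.

Given an $\N$-valued random variable $K$, we call a random vector $X$
\emph{$K$-separated} if its distribution has the form
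\begin{equation}\label{mixture}
 \P(X\in\cdot\,)\ =\
 \E\,\frac1{K'}\big(\delta_{Z_1}+\cdots+\delta_{Z_{K'}}\big),
\end{equation}
where $K'$ is distributed as $K$, and where $Z_1,Z_2,\ldots$ are random vectors
such that, almost surely, $Z_1,\ldots,Z_{K'}$ are distinct and form a
Hilbertian block. No independence is required here. Let $K_1,\ldots,K_n$ be
independent $\N$-valued random variables, and let $Y_1,\ldots,Y_n$ be
independent with
\begin{equation}\label{defY}
 \P(Y_j\in\cdot\,)\ =\ \E\,\frac1{K_j}
 \big(\delta_{-K_j+1}+\delta_{-K_j+3}+\cdots+\delta_{K_j-1}\big).
\end{equation}

\subsection{Theorem}\label{Mixed}
{\sl If $X_1,\ldots,X_n$ are independent $E$-valued random vectors and each
$X_j$ is $K_j$-separated, then
\begin{equation}\label{main}
 \P\Big(\sum_{j=1}^n X_j\in B\Big)\ \le\
 \P\Big(-m<\sum_{j=1}^n Y_j\le m\Big).
\end{equation}}

A symmetric $X_j$ is $K_j$-separated with
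$\P(K_j=2)=1-\P(K_j=1)=\P(\|X_j\|\ge t)$, as one sees by taking $Z_1=X_j$ and
$Z_2=-X_j$. So Theorem~\ref{Mixed} contains Kanter's comparison theorem as
stated by Mattner \& Roos (2007, Theorem~1.1).

In a Hilbert space, no structure need be assumed for the summands. We put
\[
 d_j(x)\ :=\ \P(\|X_j-x\|<2t)\qquad(x\in E)
\]
and note that $d_j(X_j)>0$ almost surely, since $E$ is separable.

\subsection{Theorem}\label{General}
{\sl Let $E$ be a Hilbert space and let $X_1,\ldots,X_n$ be any independent
$E$-valued random vectors. Then \eqref{main} holds whenever
\begin{equation}\label{hyp}
 \inf_{\theta\ge0}\Big(l\theta+\E\Big(1-\frac{\theta}{d_j(X_j)}\Big)_{\!+}\Big)
 \ \le\ \P(-l<Y_j\le l)\qquad(l\in\N,\ j=1,\ldots,n).
\end{equation}}

If $X_j$ has separated support, then the left hand side of \eqref{hyp} is the
sum of its $l$ largest point probabilities. For every $X_j$, one can choose
$K_j$ so that equality holds in \eqref{hyp} for all $l$, see
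Remark~\ref{canonical}. The following special case is easier to apply. Let
$G(s):=\mathrm{e}^{-s}(\mathrm{I}_0(s)+\mathrm{I}_1(s))$ be Kanter's function,
with $\mathrm{I}_0,\mathrm{I}_1$ the modified Bessel functions.

\subsection{Corollary}\label{Simple}
{\sl Let $E$ be a Hilbert space and let $X_1,\ldots,X_n$ be independent with
$d_j(X_j)\le\alpha_j\le1$ almost surely.

{\rm(a)} Inequality \eqref{main} holds if $K_j$ takes only the values
$\lfloor1/\alpha_j\rfloor$ and $\lceil1/\alpha_j\rceil$ and satisfies
$\E(1/K_j)=\alpha_j$.

{\rm(b)} If $n\ge3$ and $\alpha_1=\cdots=\alpha_n=1/k$ for an integer $k\ge2$, then
\[
 \sup_{x\in E}\,\P\Big(\Big\|\sum_{j=1}^nX_j-x\Big\|<t\Big)
 \ \le\ \frac{W_1(k,\ldots,k)}{k^n}\ <\ \sqrt{\frac6{\pi(k^2-1)n}}\,.
\]

{\rm(c)} If $s:=\sum_{j=1}^n\min(1,2-2\alpha_j)>0$, then the supremum in
{\rm(b)} is less than $G(s)$.}

\bigskip
None of the three theorems can be improved. Let $e\in E$ be a unit vector,
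and centre the balls at $(2i-m-\frac12)te$ for $i=1,\ldots,m$. Then
$X_j:=tY_je$ is $K_j$-separated and gives equality in \eqref{main}. With
constant $K_j$, this also gives equality in \eqref{count}, in
Corollary~\ref{Simple}(a) for $\alpha_j=1/K_j$, and in the first inequality of
Corollary~\ref{Simple}(b). The same $X_j$ gives equality in \eqref{hyp}
whenever $Y_j$ is symmetric and unimodal on $2\Z$ or on $2\Z+1$, and every such
distribution has the form \eqref{defY}.

For $E=\R$, Theorem~\ref{Hilbert} follows from the symmetric chain
decomposition of de Bruijn, Tengbergen \& Kruyswijk (1951), by the argument of
Erd\H{o}s (1945). Leader \& Radcliffe (1994) and Ju\v{s}kevi\v{c}ius (2022)
obtained the sharp Kolmogorov--Rogozin inequality on the line by reducing it
to this case through representations like \eqref{mixture}. Kleitman (1970)
treated $k_1=\cdots=k_n=2$ in every normed space. Jones (1978) asked whether
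the one-dimensional bound remains valid in Banach spaces for sets of more
than three points; we take this account of his question from
Ju\v{s}kevi\v{c}ius \& Kurauskas (2023), whose paper is the closest earlier
work known to us. For $m=1$ and $k_1=\cdots=k_n=k$, they prove the bound up to
a factor $1+o(1)$ as $n\to\infty$, where the error depends on $k$, on the
finite dimension and on the norm. They obtain the exact bound when all
summands stay close to one line. Their results apply to more general summands
than Theorem~\ref{Hilbert}, and to all sets of diameter less than $2t$ rather
than to balls only. On the other hand, we know of no earlier proof of
\eqref{count} for general $k_j$ even in the Euclidean plane. Some assumption
on the norm is necessary, see Remark~\ref{othernorms}, and
Remark~\ref{open} says what remains open in Hilbert space.

Theorem~\ref{Hilbert} is a special case of a combinatorial statement without
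any geometry, Theorem~\ref{Stable}, which we present in
Section~\ref{Sec2}. In that setting, the chain decompositions on which the
earlier proofs rest need not exist. We replace them by a partition into layers,
constructed from optimal assignments in Lemma~\ref{Product}. This lemma is the
main step. The remaining parts of Section~\ref{Proofs} derive the results
stated above.

\section{Convolutions of progressions and stable points}\label{Sec2}

For $k\in\N$, let $\nu_k:=\delta_{-k+1}+\delta_{-k+3}+\cdots+\delta_{k-1}$.
Splitting a $k\times l$ rectangle into hooks yields the Clebsch--Gordan identity
\begin{equation}\label{CG}
 \nu_l\ast\nu_k\ =\ \sum_{i=1}^{\min(k,l)}\nu_{l+k+1-2i}\qquad(k,l\in\N).
\end{equation}
Hence there are integers $\lambda_1\ge\cdots\ge\lambda_w\ge1$, all of the same
parity, with
\begin{equation}\label{type}
 \nu_{k_1}\ast\cdots\ast\nu_{k_n}\ =\ \nu_{\lambda_1}+\cdots+\nu_{\lambda_w}.
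\end{equation}
They are unique, since the $\nu_l$ are linearly independent, and we call
$\lambda=(\lambda_1,\ldots,\lambda_w)$ the \emph{type} of $(k_1,\ldots,k_n)$.
The measure in \eqref{type} is symmetric and unimodal on $2\Z$ or on $2\Z+1$,
and its atoms are the coefficients of the polynomial defining $W_m$. As
$\nu_l(\,]-m,m])=\min(l,m)$, we get
\begin{equation}\label{W}
 W_m(k_1,\ldots,k_n)\ =\ (\nu_{k_1}\ast\cdots\ast\nu_{k_n})(\,]-m,m])
 \ =\ \sum_{j=1}^w\min(\lambda_j,m).
\end{equation}
In particular, $w=W_1(k_1,\ldots,k_n)$. Every measure $\nu$ on $\Z$ satisfies
$\nu(\,]-m,m])=(\nu\ast\nu_m)(\set{0,1})$, and so
\begin{equation}\label{symm}
 W_m(k_1,\ldots,k_n)\ =\ W_1(k_1,\ldots,k_n,m)
\end{equation}
is symmetric in all $n+1$ variables. Finally, \eqref{defY} and \eqref{W} give
\begin{align}
 \P(-l<Y_j\le l)&\ =\ \E\min(1,l/K_j),\label{oneY}\\
 \P\Big(-m<\sum_{j=1}^nY_j\le m\Big)&\ =\ \E\,\psi(K_1,\ldots,K_n),\label{sumY}
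\end{align}
where $\psi(k_1,\ldots,k_n):=W_m(k_1,\ldots,k_n)/(k_1\cdots k_n)$.

A \emph{layering of type $\lambda$} of a finite set $M$ is a partition into
sets $M_1,\ldots,M_w$ with $|M_j|=\lambda_j$. We write
$M_{\le j}:=M_1\cup\cdots\cup M_j$ and $M_{\le0}:=\emptyset$, and we call
$C\subseteq M$ \emph{thin} if
\[
 |C\cap M_{\le j}|\ \le\ j\qquad(j=1,\ldots,w).
\]
Subsets of thin sets are thin.

Now let $A_1,\ldots,A_n$ be any sets with $k_1,\ldots,k_n$ elements, and let
functions $c_{ij}:A_i\times A_j\to\R$ be given for $i\ne j$, with no relation
assumed between $c_{ij}$ and $c_{ji}$. A \emph{field} is a family
$h=(h_1,\ldots,h_n)$ of functions $h_i:A_i\to\R$. We call
$a\in A_1\times\cdots\times A_n$ \emph{stable} for $h$ if, for every $i$, the
function
\begin{equation}\label{payoff}
 A_i\ni b\ \longmapsto\ h_i(b)+\sum_{j\ne i}c_{ij}(b,a_j)
\end{equation}
has its unique maximum at $b=a_i$. Let $F_h$ be the set of these points.

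\subsection{Theorem}\label{Stable}
{\sl Let $\lambda$ be the type of $(k_1,\ldots,k_n)$. Then
$A_1\times\cdots\times A_n$ has a layering of type $\lambda$, depending only on
the $c_{ij}$, for which every $F_h$ is thin. Consequently, any $m$ fields
$h^1,\ldots,h^m$ satisfy
\begin{equation}\label{union}
 |F_{h^1}\cup\cdots\cup F_{h^m}|\ \le\ W_m(k_1,\ldots,k_n).
\end{equation}}

\subsection{Remarks}

\subsubsection{}\label{games}
The points of $F_h$ are the strict pure Nash equilibria of the polymatrix game
with payoffs \eqref{payoff}. So such a game has at most $W_1(k_1,\ldots,k_n)$
of them. In particular, a function
\[
 f(a)\ =\ \sum_if_i(a_i)+\sum_{i<j}f_{ij}(a_i,a_j)
\]
has at most $W_1(k_1,\ldots,k_n)$ strict local maxima with respect to changes
of one coordinate. Both bounds are attained by
$f(a)=-(a_1+\cdots+a_n-s)^2$ with $A_j=\set{0,\ldots,k_j-1}$ and
$s=\lfloor\frac12\sum_j(k_j-1)\rfloor$. For $k_1=\cdots=k_n=2$, the statement
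on local maxima was conjectured by Holzman and proved by Spink (2016). Spink
also observed that it implies Kleitman's theorem in Euclidean space, and we use
his observation in \ref{ProofMixed} below.

\subsubsection{}\label{nochains}
Kleitman and Spink partition the product set into chains of sizes
$\lambda_1,\ldots,\lambda_w$, where a chain meets each of the sets to be
bounded at most once. This is impossible for Theorem~\ref{Stable}. Let $n=2$,
$A_1=A_2=\set{1,2,3}$, and let $c_{12}(a,b)=c_{21}(a,b)$ be $-1$ for $a=b$ and
$0$ otherwise. For $h_1=(0,\frac12,-2)$ and $h_2=(-2,\frac12,0)$, both $(1,2)$
and $(2,3)$ are stable. By symmetry, a chain contains at most one of
$(1,2),(2,3),(3,1)$ and at most one of $(2,1),(3,2),(1,3)$. Thus two chains
cover at most $7$ points, whereas $\lambda=(5,3,1)$.

For $n=2$, the number $\lambda_1+\cdots+\lambda_r=r(k_1+k_2-r)$ is the dimension
of the variety of $k_1\times k_2$ matrices of rank at most $r$. Our layers were
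suggested by the initial ideals of these varieties, compare Sturmfels \&
Sullivant (2006), but the proof uses no algebra.

\subsubsection{}\label{othernorms}
Inequality \eqref{count} fails for some norms, so that Hilbertian blocks can not
be replaced by arbitrary separated sets in Theorem~\ref{Mixed}. Let $t=1$, let
$E=\R^{12}$ have the basis $(e_{j,b})$ with $j\le3$ and $b\le4$, and let $F$
consist of the triples $a\in\set{1,2,3,4}^3$ with
$a_1+a_2+a_3\equiv1\pmod5$. Then $|F|=13$, while $W_1(4,4,4)=12$.

Fix $b\ne b'$. The pairs $(a_1,a_2)$ with $a\in F$ and $a_3\in\set{b,b'}$ are
the edges of a bipartite graph, obtained from a cycle of length $10$ by
deleting two vertices. As this graph is a forest, there are functions $g_1,g_2$
such that $g_1(a_1)+g_2(a_2)$ equals $-1$ on the edges with $a_3=b$ and $1$ on
those with $a_3=b'$. Define a linear form $\phi$ by
$\phi(e_{j,\cdot})=\epsilon g_j$ for $j=1,2$, by $\phi(e_{3,b})=1$ and
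$\phi(e_{3,b'})=-1$, and by $\phi=0$ on the two remaining basis vectors. For
small $\epsilon>0$, we have $|\phi(e_{1,a_1}+e_{2,a_2}+e_{3,a_3})|<1$ for all
$a\in F$. Construct such a form for each pair $b\ne b'$ and each of the three
coordinates. Take as a norm the maximum of all these $|\phi|$ plus a small
multiple of the Euclidean norm. Then the sets $\set{e_{j,1},\ldots,e_{j,4}}$
are separated, and $13$ sums lie in the open unit ball.

\subsubsection{}\label{canonical}
Fix $j$ and let $\Gamma(l)$ be the left hand side of \eqref{hyp}, for $l\ge0$.
Then $\Gamma$ is concave and increasing, with $\Gamma(0)=0$. Distinguishing
$\theta\ge1/l$ from $\theta<1/l$ shows that
$\E(1-1/(l\,d_j(X_j)))_+\le\Gamma(l)\le1$, so $\Gamma(l)\to1$. Hence the numbers
$q_l:=\Gamma(l)-\Gamma(l-1)$ decrease and have sum $1$. By \eqref{oneY} and
summation by parts, $\P(K_j=k):=k(q_k-q_{k+1})$ defines a distribution for which
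\eqref{hyp} is an equality for every $l$.

\subsubsection{}\label{open}
We do not know whether the balls in Theorem~\ref{Hilbert} may be replaced by
arbitrary sets of diameter less than $2t$. Nor do we know whether, for integers
$1/\alpha_j$, the hypothesis of Corollary~\ref{Simple}(a) may be weakened to
$\sup_x\P(\|X_j-x\|<t)\le\alpha_j$. For general $\alpha_j$ it may not:
Ju\v{s}kevi\v{c}ius \& Kurauskas (2023, Section~2) give a planar counterexample
with $n=2$ and $\alpha_1=\alpha_2=3/8$.

\section{Proofs}\label{Proofs}

\subsection{A product lemma}\label{Product}
{\sl Let $M$ have a layering of type $\lambda=(\lambda_1,\ldots,\lambda_w)$,
where $\lambda_1\ge\cdots\ge\lambda_w\ge1$, and let $u_1,\ldots,u_k:M\to\R$ be
arbitrary functions. Let $\mu=(\mu_1,\ldots,\mu_v)$ be the decreasing
rearrangement of the numbers
\begin{equation}\label{hook}
 \lambda_j+k+1-2i\qquad(1\le j\le w,\ 1\le i\le\min(k,\lambda_j)).
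\end{equation}
Then $M\times\set{1,\ldots,k}$ has a layering of type $\mu$ with the following
property. If $C_1,\ldots,C_k\subseteq M$ are thin and if, for some
$\eta_1,\ldots,\eta_k\in\R$,
\begin{equation}\label{best}
 u_y(x)+\eta_y\ >\ u_{y'}(x)+\eta_{y'}\qquad(x\in C_y,\ y'\ne y),
\end{equation}
then $F:=\bigcup_{y=1}^kC_y\times\set{y}$ is thin.}

\medskip
{\bf Proof.} We call the pairs $(i,j)$ occurring in \eqref{hook} \emph{cells},
with row $i$ and column $j$. List them by decreasing value of \eqref{hook},
breaking ties by increasing $j$, and let $P_r$ consist of the first $r$ cells.
Since $\lambda$ is decreasing, $P_r$ contains with $(i,j)$ every
$(i',j')\in\N^2$ with $i'\le i$ and $j'\le j$.

An \emph{assignment} is an injective map $\sigma$ from a set of cells into $M$
such that
\begin{equation}\label{allowed}
 \sigma(i,j)\ \in\ M_j\cup M_{j+1}\cup\cdots\cup M_w
\end{equation}
throughout its domain. Every set of cells is the domain of some assignment,
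because column $j$ has at most $|M_j|$ cells. For a function $g:M\to\R$, put
\[
 \operatorname{val}_g(\sigma)\ :=\
 \sum_{(i,j)\in\operatorname{dom}\sigma}(u_i-g)\big(\sigma(i,j)\big).
\]
We call $\sigma$ \emph{$y$-optimal} if it maximizes $\operatorname{val}_{u_y}$
among all assignments with the same domain. Note that cells of row $y$
contribute zero to $\operatorname{val}_{u_y}$.

The first claim is a standard property of the assignment problem, compare
Shapley (1962). We include the proof.

\medskip
{\sc Claim 1.} {\sl If $\sigma$ is $y$-optimal with domain $P$ and if
$p\notin P$ is a cell, then some $y$-optimal assignment with domain
$P\cup\set{p}$ has an image containing that of $\sigma$.}

\medskip
{\sc Proof of Claim 1.} Let $\tau$ be $y$-optimal with domain $P\cup\set p$. Put
$q_0:=p$, and $q_{l+1}:=\sigma^{-1}(\tau(q_l))$ as long as
$\tau(q_l)\in\sigma(P)$. The partial map $\sigma^{-1}\circ\tau$ is injective and
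omits $p$. So the $q_l$ are distinct, and the sequence ends at some $q_s$ with
$x:=\tau(q_s)\notin\sigma(P)$. For $Q:=\set{q_1,\ldots,q_s}$, which may be empty,
we have $\tau(Q\cup\set p)=\sigma(Q)\cup\set x$. Hence we obtain two assignments
by putting
\[
 \tau':=\begin{cases}\tau&\text{on }Q\cup\set p,\\
                     \sigma&\text{on }P\setminus Q,\end{cases}
 \qquad\quad
 \sigma':=\begin{cases}\sigma&\text{on }Q,\\
                       \tau&\text{on }P\setminus Q.\end{cases}
\]
Their values have the same sum as those of $\tau$ and $\sigma$. As
$\operatorname{val}_{u_y}(\sigma')\le\operatorname{val}_{u_y}(\sigma)$, the
assignment $\tau'$ is $y$-optimal. Its image is $\sigma(P)\cup\set x$, which
proves the claim.

\medskip
For each $y\in\set{1,\ldots,k}$, Claim~1 lets us choose $y$-optimal assignments
$\sigma_{y,r}$, for $r=1,\ldots,v$, with domains
$\set{(i,j)\in P_r:i\ne y}$ and with images $T_{y,r}$ increasing in $r$. Let
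$\rho_{y,r}$ be the number of cells of $P_r$ in row $y$, and put
\begin{equation}\label{defS}
 S_{y,r}\ :=\ M_{\le\rho_{y,r}}\cup T_{y,r},\qquad\quad
 S_r\ :=\ \bigcup_{y=1}^kS_{y,r}\times\set y.
\end{equation}
Then $S_1\subseteq\cdots\subseteq S_v$, and these sets do not depend on the
$C_y$ or the $\eta_y$.

\medskip
{\sc Claim 2.} {\sl $|S_r|\ge\mu_1+\cdots+\mu_r$ for $r=1,\ldots,v$.}

\medskip
{\sc Claim 3.} {\sl $|F\cap S_r|\le r$ for $r=1,\ldots,v$ and every $F$ as in
the lemma.}

\medskip
{\sc Proof of the lemma from Claims 2 and 3.} Comparing total masses in
\eqref{CG} gives $\mu_1+\cdots+\mu_v=k|M|$. So $S_v=M\times\set{1,\ldots,k}$ by
Claim~2. List first the points of $S_1$, then those of $S_2\setminus S_1$, and so
on, and cut the list into consecutive layers of sizes $\mu_1,\ldots,\mu_v$. By
Claim~2, the first $r$ layers are contained in $S_r$. By Claim~3, $F$ is thin.

\medskip
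{\sc Proof of Claim 2.} Let $\pi_j$ be the number of cells of $P_r$ in column
$j$. Then $j\le\rho_{y,r}$ iff $(y,j)\in P_r$ iff $y\le\pi_j$. A cell of $P_r$ in
a column $j>\rho_{y,r}$ is not in row $y$, and by \eqref{allowed} it is mapped by
$\sigma_{y,r}$ to a point outside $M_{\le\rho_{y,r}}$. Hence
\[
 |S_{y,r}|\ \ge\ \sum_{j\,:\,\pi_j\ge y}\lambda_j\ +\sum_{j\,:\,\pi_j<y}\pi_j .
\]
Summation over $y=1,\ldots,k$ yields
\[
 |S_r|\ \ge\ \sum_{j=1}^w\big(\pi_j\lambda_j+(k-\pi_j)\pi_j\big)
 \ =\ \sum_{j=1}^w\sum_{i=1}^{\pi_j}(\lambda_j+k+1-2i)
 \ =\ \mu_1+\cdots+\mu_r .
\]

\medskip
{\sc Proof of Claim 3.} Fix $r$ and put $D_y:=C_y\cap S_{y,r}$. By \eqref{best},
these sets are pairwise disjoint, so their union $D$ has $|F\cap S_r|$ elements.
It suffices to find an assignment with domain in $P_r$ and image $D$.

We first cover each $D_y$ separately. The set $D_y\setminus T_{y,r}$ is thin and
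contained in $M_{\le\rho_{y,r}}$. Thus it has at most $\rho_{y,r}$ points, and if
we list them in the order of their layers, then the $j$th point lies outside
$M_{\le j-1}$. So we may extend $\sigma_{y,r}$ by assigning the $j$th point to
the cell $(y,j)\in P_r$, for each $j$. Call this extension $\sigma_y$. Its image
contains $D_y$. It is again $y$-optimal, because the new cells lie in row $y$
and so do not affect the value of any assignment.

Now let
\[
 V(x)\ :=\ \max_{1\le y\le k}\big(u_y(x)+\eta_y\big)\qquad(x\in M).
\]
Among the assignments with domain in $P_r$ and image in $D$, consider those with
the largest number of cells, and among these choose $\tau$ with maximal
$\operatorname{val}_V(\tau)$. Suppose that, for some $y$, a point $x_0\in D_y$ is
not in the image of $\tau$. Define
\[
 q_1:=\sigma_y^{-1}(x_0),\quad x_1:=\tau(q_1),\quad
 q_2:=\sigma_y^{-1}(x_1),\quad x_2:=\tau(q_2),\quad\ldots
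\]
for as long as possible. At least $q_1$ is defined. Since
$\tau\circ\sigma_y^{-1}$ is injective and omits $x_0$, no point or cell is
repeated, and so the sequence ends. If it ended at a cell
$q_s\notin\operatorname{dom}\tau$, then we could enlarge $\tau$ by assigning
$x_{l-1}$ to $q_l$ for $l=1,\ldots,s$. Hence it ends at a point $x_s\in D$, with
$s\ge1$, which is not in the image of $\sigma_y$. In particular $x_s\notin D_y$,
and so \eqref{best} gives
\begin{equation}\label{strict}
 V(x_s)-u_y(x_s)\ >\ \eta_y\ =\ V(x_0)-u_y(x_0).
\end{equation}

Let $i_l$ be the row of $q_l$, and put
$\Delta:=\sum_{l=1}^s\big(u_{i_l}(x_l)-u_{i_l}(x_{l-1})\big)$. Changing
$\sigma_y$ at $q_l$ from $x_{l-1}$ to $x_l$, for all $l=1,\ldots,s$, gives an
assignment with the same domain. The $y$-optimality of $\sigma_y$ therefore yields
\[
 \Delta-u_y(x_s)+u_y(x_0)\ \le\ 0.
\]
Changing $\tau$ at $q_l$ from $x_l$ to $x_{l-1}$, for all $l$, gives an assignment
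with the same domain and with image in $D$. The choice of $\tau$ therefore yields
\[
 -\Delta+V(x_s)-V(x_0)\ \le\ 0.
\]
The sum of these two inequalities contradicts \eqref{strict}. Thus the image of
$\tau$ is $D$, and $|D|\le|P_r|=r$. \Halmos

\subsection{Proof of Theorem \ref{Stable}}
For $n=1$, there is a single layer, and $|F_h|\le1$. So let $n\ge2$, identify
$A_n$ with $\set{1,\ldots,k}$, and let $M:=A_1\times\cdots\times A_{n-1}$ carry
the layering provided by the induction hypothesis for the $c_{ij}$ with $i,j<n$.
We apply Lemma~\ref{Product} with
\[
 u_y(x)\ :=\ \sum_{j<n}c_{nj}(y,x_j)\qquad(x\in M,\ y\in A_n).
\]
By \eqref{CG}, the resulting layering of $M\times A_n$ has the type of
$(k_1,\ldots,k_n)$.

Let $h$ be any field and put $C_y:=\set{x\in M:(x,y)\in F_h}$. Every point of
$C_y$ is stable in $M$ for the field $(h_i+c_{in}(\cdot,y))_{i<n}$, so $C_y$ is
thin. The stability condition for $i=n$ is \eqref{best} with $\eta_y=h_n(y)$.
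Hence $F_h$ is thin, and the induction is complete.

To get \eqref{union}, let $r$ be the number of indices $j$ with $\lambda_j\ge m$.
A union of $m$ thin sets has at most $mr$ points in the first $r$ layers. So it
has at most $mr+\sum_{j>r}\lambda_j=\sum_j\min(\lambda_j,m)$ points altogether,
and \eqref{W} applies. \Halmos

\subsection{Proof of Theorems \ref{Hilbert} and \ref{Mixed}}\label{ProofMixed}
We show that \eqref{count} holds in every $E$ if the $A_i$ are Hilbertian blocks,
with associated maps $L_i$. This includes Theorem~\ref{Hilbert}. For $x\in E$,
$b\in A_i$ and $a\in A_j$, put
\[
 c_{ij}(b,a)\ :=\ -2\langle L_ib,L_ia\rangle,\qquad\quad
 h_i^x(b)\ :=\ -\|L_i(b-x)\|^2 .
\]
The $c_{ij}$ do not depend on $x$. Up to a term not depending on $b$, the function
\eqref{payoff} for the field $h^x$ equals
\[
 -\Big\|L_i\Big(b+\sum_{j\ne i}a_j-x\Big)\Big\|^2 .
\]
Suppose that $\|a_1+\cdots+a_n-x\|<t$. Then the last norm is less than $t$ for
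$b=a_i$. For every other $b\in A_i$, it is greater than $t$, since
$\|L_ib-L_ia_i\|\ge2t$. Thus $a\in F_{h^x}$. Applying \eqref{union} to the fields
belonging to the $m$ centres, we obtain \eqref{count}.

For Theorem~\ref{Mixed}, realize the representations \eqref{mixture} of the $X_j$
independently, with sizes $K_j'$. By Fubini's theorem, $\P(\sum_jX_j\in B)$ is
the expectation of the left hand side of \eqref{count} for the random blocks,
divided by $K_1'\cdots K_n'$. It is therefore at most $\E\,\psi(K_1,\ldots,K_n)$,
and \eqref{sumY} gives \eqref{main}. \Halmos

\subsection{Proof of Theorem \ref{General}}
Like Ju\v{s}kevi\v{c}ius \& Kurauskas (2023), we obtain blocks as colour classes
of a distance graph. We use greedy colouring in random order, compare Alon, Kahn
\& Seymour (1987).

Fix $j$ and $N\in\N$, and let $\xi_1,\ldots,\xi_N$ be independent copies of $X_j$.
Successively give each index $s$ the least colour in $\N$ not already given to an
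index $s'<s$ with $\|\xi_s-\xi_{s'}\|<2t$. The vectors belonging to one colour
class are distinct and form a separated set. Let $I$ be uniformly distributed on
$\set{1,\ldots,N}$ and independent of the sample, and let $K_j^{(N)}$ be the size
of the colour class of $I$. Given the sample and this class, $I$ is uniformly
distributed on the class. Since $\xi_I$ is distributed as $X_j$, we see that $X_j$
is $K_j^{(N)}$-separated. Taking the $K_j^{(N)}$ independent for $j=1,\ldots,n$,
we get from Theorem~\ref{Mixed} and \eqref{sumY} that
\begin{equation}\label{sampled}
 \P\Big(\sum_{j=1}^nX_j\in B\Big)\ \le\
 \E\,\psi\big(K_1^{(N)},\ldots,K_n^{(N)}\big)\qquad(N\in\N).
\end{equation}

Let again $j$ be fixed, and let $J$ be the number of indices $s<I$ with
$\|\xi_s-\xi_I\|<2t$. The colour of $I$ is at most $J+1$. For $l\in\N$ and
$\theta\ge0$, we treat the first $\lceil\theta N\rceil$ colours separately and get
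\[
 \E\min\big(1,l/K_j^{(N)}\big)
 \ =\ \frac1N\,\E\sum_{\text{classes }C}\min(|C|,l)
 \ \le\ \frac{l\lceil\theta N\rceil}{N}+\P(J\ge\theta N).
\]
Given $I$ and $\xi_I$, which are independent, $J$ is binomial with parameters
$I-1$ and $d_j(\xi_I)$. Hence $J/N$ converges in distribution to $U\,d_j(X_j)$,
with $U$ uniform on $[0,1]$ and independent of $X_j$. By the portmanteau theorem,
\[
 \limsup_{N\to\infty}\P(J\ge\theta N)\ \le\ \P\big(U\,d_j(X_j)\ge\theta\big)
 \ =\ \E\Big(1-\frac\theta{d_j(X_j)}\Big)_{\!+}.
\]
Together with \eqref{hyp} and \eqref{oneY}, this gives
$\limsup_N\E\min(1,l/K_j^{(N)})\le\E\min(1,l/K_j)$ for each $l$. The right hand
side tends to $1$ as $l\to\infty$, and the left hand side never exceeds $1$. It
follows that
\[
 \epsilon_{j,N}\ :=\ \sup_{l\in\N}
 \Big(\E\min\big(1,l/K_j^{(N)}\big)-\E\min(1,l/K_j)\Big)_{\!+}
 \ \longrightarrow\ 0\qquad(N\to\infty).
\]

It remains to compare the expectations of $\psi$. Fix the $k_i$ with $i\ne j$, and
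let $(\lambda_1',\ldots,\lambda'_{w'})$ be the type of $((k_i)_{i\ne j},m)$. By
\eqref{symm} and \eqref{W},
\[
 \psi(k_1,\ldots,k_n)\ =\ \frac1{\prod_{i\ne j}k_i}\,
 \sum_{r=1}^{w'}\min(1,\lambda_r'/k_j)\qquad(k_j\in\N).
\]
Taking $k_j=1$ and using $\psi\le1$ shows that $w'\le\prod_{i\ne j}k_i$. So,
whatever the other independent arguments are, replacing $K_j^{(N)}$ by $K_j$
decreases the expectation of $\psi$ by at most $\epsilon_{j,N}$. Doing this for
$j=1,\ldots,n$ in turn, we find that the right hand side of \eqref{sampled} is at
most $\E\,\psi(K_1,\ldots,K_n)+\sum_j\epsilon_{j,N}$. Now let $N\to\infty$ and use
\eqref{sumY}. \Halmos

\subsection{Proof of Corollary \ref{Simple}}
The choices $\theta=0$ and $\theta=\alpha_j$ show that the left hand side of
\eqref{hyp} is at most $\min(1,l\alpha_j)$. For $K_j$ as in (a), we have
$\E\min(1,l/K_j)=l\alpha_j$ if $l\le\lfloor1/\alpha_j\rfloor$, and
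$\E\min(1,l/K_j)=1$ otherwise. So \eqref{hyp} holds by \eqref{oneY}, and (a) follows.

The first inequality in (b) is (a) with $m=1$ and $K_j=k$. The second is the
theorem of Mattner \& Roos (2008), according to which the largest point
probability of the $n$-fold convolution of the uniform distribution on
$\set{0,\ldots,k-1}$ is less than $\sqrt{6/(\pi(k^2-1)n)}$ for $k\ge2$ and $n\ne2$.

For (c), let $\P(K_j=2)=1-\P(K_j=1)=p_j:=\min(1,2-2\alpha_j)$. Then
$\E(1/K_j)\ge\alpha_j$, so that \eqref{hyp} holds again. The $Y_j$ are now symmetric
with $\P(|Y_j|=1)=1-\P(Y_j=0)=p_j$. For such variables, Kanter's inequality
$\P(\sum_jY_j\in\set{0,1})<G(\sum_jp_j)$ holds whenever $\sum_jp_j>0$, see
Mattner \& Roos (2007, Theorem~1.2). Theorem~\ref{General} with $m=1$ completes
the proof. \Halmos

\section*{References}
{\footnotesize
\begin{description}

\item[\sc Alon, N., Kahn, J. \& Seymour, P.D. (1987).]
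Large induced degenerate subgraphs. {\it Graphs Combin.} {\bf 3}, 203--211.

\item[\sc de Bruijn, N.G., van Ebbenhorst Tengbergen, C. \& Kruyswijk, D. (1951).]
On the set of divisors of a number.
{\it Nieuw Arch.\ Wiskunde} (2) {\bf 23}, 191--193.

\item[\sc Erd\H{o}s, P. (1945).]
On a lemma of Littlewood and Offord.
{\it Bull.\ Amer.\ Math.\ Soc.} {\bf 51}, 898--902.

\item[\sc Jones, L. (1978).]
On the distribution of sums of vectors.
{\it SIAM J.\ Appl.\ Math.} {\bf 34}, 1--6.

\item[\sc Ju\v{s}kevi\v{c}ius, T. (2022).]
The sharp form of the Kolmogorov--Rogozin inequality and a conjecture of
Leader--Radcliffe. arXiv:2201.09861.

\item[\sc Ju\v{s}kevi\v{c}ius, T. \& Kurauskas, V. (2023).]
Anticoncentration of random vectors via the strong perfect graph theorem.
arXiv:2306.11904.

\item[\sc Kanter, M. (1976).]
Probability inequalities for convex sets and multidimensional concentration
functions. {\it J.\ Multivariate Anal.} {\bf 6}, 222--236.

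\item[\sc Kleitman, D.J. (1970).]
On a lemma of Littlewood and Offord on the distributions of linear combinations
of vectors. {\it Advances in Math.} {\bf 5}, 155--157.

\item[\sc Leader, I. \& Radcliffe, A.J. (1994).]
Littlewood--Offord inequalities for random variables.
{\it SIAM J.\ Discrete Math.} {\bf 7}, 90--101.

\item[\sc Mattner, L. \& Roos, B. (2007).]
A shorter proof of Kanter's Bessel function concentration bound.
{\it Probab.\ Theory Related Fields} {\bf 139}, 191--205.

\item[\sc Mattner, L. \& Roos, B. (2008).]
Maximal probabilities of convolution powers of discrete uniform distributions.
{\it Statist.\ Probab.\ Lett.} {\bf 78}, 2992--2996. arXiv:0706.0843.

\item[\sc Shapley, L.S. (1962).]
Complements and substitutes in the optimal assignment problem.
{\it Naval Res.\ Logist.\ Quart.} {\bf 9}, 45--48.

\item[\sc Spink, H. (2016).]
Local maxima of quadratic Boolean functions.
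{\it Combin.\ Probab.\ Comput.} {\bf 25}, 633--640. arXiv:1310.1570.

\item[\sc Sturmfels, B. \& Sullivant, S. (2006).]
Combinatorial secant varieties.
{\it Pure Appl.\ Math.\ Q.} {\bf 2}, 867--891.

\end{description}
}
\end{document}
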